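\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\Kscr{\mathcal{K}}
\def\Dscr{\mathcal{D}}
\def\Tscr{\mathcal{T}}
\def\WF{\mathcal{WF}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\Ho{\operatorname{Ho}}
\def\coh{\operatorname{coh}}
\def\conv{\operatorname{conv}}
\def\Skel{\operatorname{Skel}}
\def\mush{\mu\mathrm{sh}}

\title[HMS symmetries of toric boundaries: a short proof]{A short construction of the HMS symmetries of toric boundary divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

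\begin{abstract}
Let $D\subset(\CC^*)^k$ be the zero set of a nondegenerate Laurent polynomial with exponents in a finite set $A$, and let $\Kscr_A$ be the associated stringy K\"ahler moduli space. \v{S}penko and Van den Bergh proved that $\pi_1(\Kscr_A)$ acts on the wrapped Fukaya category of $D$, and therefore on the derived category of the mirror toric boundary divisor. We give short proofs of both statements. The action is the holonomy of a connection, and the estimate at infinity needed to build it comes from the inequality $|r\log r|\le 1$ on $(0,1]$. For the passage to the mirror we use an explicit potential, for which the Liouville flow of the tailored hypersurface preserves the cones of the fan. The skeleton can then be read off from the flow.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $A$ be a finite subset of $\ZZ^k$ and put $T=(\CC^*)^k$. A vector $\alpha\in\CC^A$ determines a Laurent polynomial $f_\alpha=\sum_{a\in A}\alpha_ax^a$ and a hypersurface $D_\alpha=f_\alpha^{-1}(0)\subset T$. Let $B\subset\CC^A$ be the locus where the principal $A$-determinant is nonzero. The torus $T$ acts on $B$ by rescaling the variables, and the quotient stack
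\[
\Kscr_A=B/T
\]
is known as the \emph{stringy K\"ahler moduli space (SKMS)}.

For $\alpha\in B$ we give $D_\alpha$ the restriction of a toric Liouville form on $T$, its natural grading and the trivial background class (see \S\ref{sec:symplectic}). Its wrapped Fukaya category $\WF(D_\alpha)$ is then $\ZZ$-graded and $\ZZ$-linear. Our purpose is to simplify the proof of the following theorem of \v{S}penko and Van den Bergh \cite[Theorem 9.1]{SVdB}.

\begin{theorem}[Theorem \ref{th:action}]\label{th:intro1}
The group $\pi_1(\Kscr_A)$ acts on $\WF(D_\alpha)$ by parallel transport.
\end{theorem}

The difficulty is that critical points of the K\"ahler potential on $D_\alpha$ might escape to infinity as $\alpha$ moves. In \cite[Proposition 6.2]{SVdB} this is excluded by a study of limits of Hermitian angles, and the transport is then obtained from a theory of families of generating Liouville domains \cite[Appendix D]{SVdB}. We replace the first step by the inequality
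\[
\Bigl|\sum_j\log|x_j|\cdot x_j\partial_jf_\alpha\Bigr|\le C\,\bigl|(x_j\partial_jf_\alpha)_j\bigr|\qquad\text{on }D_\alpha
\]
(Proposition \ref{prop:basic}), which bounds the critical values of all convex potentials at once. We replace the second step by a single connection over $B$ (Lemma \ref{lem:connection}). The proof of Theorem \ref{th:intro1} is complete at the end of \S\ref{sec:action}.

The remaining sections carry the action over to the mirror, recovering \cite[Theorem 1.2, Corollary 9.3]{SVdB}. Suppose that $A$ is the vertex set of a regular star-shaped triangulation. Let $\Sigma$ be the corresponding stacky fan and $\partial X_\Sigma$ the boundary of the toric stack $X_\Sigma$.

\begin{theorem}[Theorem \ref{th:mirror}]\label{th:intro2}
There is an equivalence $\Dscr(\WF(D_\alpha)_\CC)\cong D^b(\coh(\partial X_\Sigma))$. In particular $\pi_1(\Kscr_A)$ acts on $D^b(\coh(\partial X_\Sigma))$.
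\end{theorem}

Here $\Dscr$ denotes the idempotent-completed pretriangulated closure. The geometric content of Theorem \ref{th:intro2} is the next statement, which we prove from scratch.

\begin{theorem}[Theorem \ref{th:skeleton}]\label{th:intro3}
As a graded Liouville manifold, $D_\alpha$ is isomorphic to the completion of a Liouville hypersurface in the cosphere bundle of $(S^1)^k$ whose skeleton is the FLTZ Legendrian of $\Sigma$.
\end{theorem}

\begin{remark}
This skeleton was found topologically in \cite{RSTZ}. It was realized as a Liouville skeleton by Nadler \cite{Nadler} for pairs of pants, by Gammage and Shende \cite{GS} under a condition on the fan, and by Zhou \cite{Zhou} in general. They work with hypersurfaces that are ``tailored'' following Mikhalkin \cite{Mikhalkin} and Abouzaid \cite{Abouzaid}. The proof of Theorem \ref{th:intro2} in \cite{SVdB} quotes Zhou's theorem. It adds estimates at infinity for the tailored family, a comparison of gradings over a pants decomposition, and a proof of the Morse--Bott Weinstein property. More recently Hu and Shende \cite[\S6.1]{HS} compared the Fukaya categories before and after tailoring by means of Viterbo restriction, again starting from Zhou's results. They also report a formal verification that tailoring is a Liouville deformation.

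None of these results is used below. We tailor only a compact domain, and one inequality on the skeleton gives both the embedding in the cosphere bundle and the comparison of gradings.
\end{remark}

\begin{remark}
We do borrow ideas. Besides tailoring, these are Zhou's idea of adapting the potential to the fan, and Hanlon's condition \cite{Hanlon} that a monomial should dominate only over the open star of its ray. A convex potential whose gradient is controlled along whole facets also occurs in \cite[\S3.2]{Fan}. Other debts are indicated where they arise.
\end{remark}

\subsection*{Comment on hypotheses and inputs}
\begin{itemize}
\item Theorem \ref{th:intro1} holds for every $A$. From Floer theory it uses only the functoriality of $\WF$ (Theorem \ref{th:functorial}).
\item Theorems \ref{th:intro2} and \ref{th:intro3} hold in the setting of \S\ref{sec:setting}, where $X_\Sigma$ may be a stack and need not be complete. To deduce the former from the latter we quote the same two theorems on microlocal sheaves as \cite{SVdB}; see \S\ref{sec:mirror} and Remark \ref{rem:analytic}.
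\item For a projective crepant resolution of a Gorenstein affine toric variety, with ray generators $A'\subset\ZZ^{k-1}\times\{1\}$, take $A=A'\cup\{0\}$. Then $D_\alpha$ is a generic fiber of the Hori--Vafa potential. The identity $x_k\partial_kf_\alpha=f_\alpha-\alpha_0$, applied to each face in \eqref{eq:B}, gives $\Kscr_A=\CC^*\times\Kscr_{A'}$.
\item We do not revisit the results of \cite{SVdB} on Grothendieck groups.
\end{itemize}

\section{Notions attached to $A$}
\subsection{Nondegenerate polynomials}
We write points of $T$ as $x=e^w$ with $w=\rho+i\eta$, and we use $w$ to identify the tangent spaces of $T$ with $\CC^k$. The dot product on $\CC^k$ is bilinear and $|\cdot|$ is the Euclidean norm. Thus
\[
df_\alpha=v_\alpha\cdot dw,\qquad v_\alpha(x)=\sum_{a\in A}\alpha_ax^a\,a\in\CC^k .
\]
Let $P=\conv(A)$. For a face $\Gamma$ of $P$, possibly $P$ itself, let $f^\Gamma_\alpha$ and $v^\Gamma_\alpha$ be the corresponding sums over $A\cap\Gamma$. As in \cite[\S3.1]{SVdB} we work with the description
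\begin{equation}\label{eq:B}
B=\{\alpha\mid \text{for every face $\Gamma$, $f_\alpha^\Gamma$ and $v_\alpha^\Gamma$ have no common zero in $T$}\}.
\end{equation}
It agrees with the one in the introduction by \cite[Chapter 10]{GKZ} and \cite{SVdBdisc}. In particular $B$ is Zariski open, hence connected. The action of $T$ on $B$ satisfies $f_{g\alpha}(x)=f_\alpha(gx)$, and the fibration $B\to\Kscr_A$ gives an exact sequence
\begin{equation}\label{eq:pi1}
\pi_1(T,1)\to\pi_1(B,\alpha)\to\pi_1(\Kscr_A,\alpha)\to1 .
\end{equation}

Put $M(x)=\max_{a\in A}|x^a|$. The next lemma is a form of the classical description of the orbits of a projective toric variety \cite[Chapter 5]{GKZ}, on which \cite{SVdB} also relies.

\begin{lemma}\label{lem:nondeg}
A compact set $K\subset\CC^A$ lies in $B$ if and only if there is $c>0$ such that $|f_\alpha|+|v_\alpha|\ge cM$ on $T$ for all $\alpha\in K$.
\end{lemma}
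\begin{proof}
The vectors $(x^a/M(x))_{a\in A}$ have compact closure in $\CC^A$. It suffices to show that, up to positive factors, this closure consists of the vectors with entries $y^a$ for $a\in\Gamma$ and $0$ elsewhere, where $\Gamma$ is a face and $y\in T$.

Such a vector is the limit along $x=ye^{tn}$, $t\to\infty$, if $n\in\RR^k$ attains its maximum on $P$ exactly along $\Gamma$. Conversely, consider a limit along a sequence $x_j=e^{\rho_j+i\eta_j}$. Let $I$ be its support and fix $b\in I$. Then $(a-b)\cdot\rho_j$ converges for $a\in I$ and tends to $-\infty$ for $a\notin I$. Write $\rho_j=\rho_j'+\rho_j''$ with $\rho_j'$ in the span of $I-b$ and $\rho_j''$ orthogonal to it. Then $\rho'_j$ converges, so for large $j$ the function $a\mapsto a\cdot\rho_j''$ attains its maximum on $A$ exactly along $I$. Hence $I=A\cap\Gamma$ for a face $\Gamma$, and we may take for $y$ any limit point of $e^{\rho_j'+i\eta_j}$.
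\end{proof}

\subsection{The basic inequality}
\begin{proposition}\label{prop:basic}
For compact $K\subset B$ there is a constant $C$ such that $|v_\alpha\cdot\rho|\le C|v_\alpha|$ on $D_\alpha$ for all $\alpha\in K$.
\end{proposition}
\begin{proof}
On $D_\alpha$ we have
\[
v_\alpha\cdot\rho=v_\alpha\cdot\rho-f_\alpha\log M=\sum_{a\in A}\alpha_ax^a\log\frac{|x^a|}{M}.
\]
Since $|r\log r|\le1$ on $(0,1]$, this has modulus at most $M\sum_a|\alpha_a|$. Moreover $M\le|v_\alpha|/c$ on $D_\alpha$ by Lemma \ref{lem:nondeg}.
\end{proof}

\section{Symplectic preliminaries}\label{sec:symplectic}
\subsection{Liouville domains and the wrapped Fukaya category}
A \emph{Liouville domain} is a compact manifold $W$ with a $1$-form $\theta$ such that $\omega=d\theta$ is symplectic and the \emph{Liouville field} $Z$, given by $i_Z\omega=\theta$, points outward along $\partial W$. Its \emph{skeleton} $\Skel(W)$ is the set of points whose forward orbit stays in $W$ for all time. Attaching $\partial W\times[0,\infty)_r$ with the form $e^r\theta|_{\partial W}$ gives the \emph{completion} $\hat W$, and such completions are called \emph{Liouville manifolds}. An \emph{isomorphism} of Liouville manifolds is a diffeomorphism which preserves the $1$-forms up to the differential of a compactly supported function.

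A \emph{grading} is a $\ZZ$-covering of the bundle of Lagrangian Grassmannians which represents the Maslov class in each fiber \cite{Seidel}. A \emph{graded isomorphism} is an isomorphism with a lift to these coverings. All background classes will be trivial. Let $\Ho_R(A_\infty)$ be the homotopy category of $\ZZ$-graded $A_\infty$-categories over a ring $R$.

\begin{theorem}[{\cite[\S3.7]{GPS1}, \cite[Theorem 1.0.3]{OT}}]\label{th:functorial}
A graded isomorphism of Liouville manifolds induces an isomorphism of their wrapped Fukaya categories in $\Ho_\ZZ(A_\infty)$. This is compatible with composition, and isotopic graded isomorphisms induce the same isomorphism.
\end{theorem}

\subsection{Parallel transport}
A \emph{family of Liouville domains} is a proper submersion $W\to B'$ together with a $1$-form $\theta$ on $W$ which makes each fiber a Liouville domain. We require the union $\partial W$ of the boundaries of the fibers to be submersive over $B'$ as well. The following is Moser's argument (compare \cite[Proposition 11.8]{CE}), phrased so that it applies over any base.

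\begin{lemma}\label{lem:connection}
The fiberwise completion $\hat W\to B'$ has a connection whose parallel transport along every path is defined everywhere and is an isomorphism of Liouville manifolds. Homotopic paths give isotopic isomorphisms. If the family is graded, the same holds with graded isomorphisms.
\end{lemma}
\begin{proof}
The flow of the fiberwise Liouville field $Z$ embeds $\partial W\times\RR_r$ in $\hat W$, with $Z=\partial_r$. For $r\le0$ the forms $\theta$ and $e^r\theta|_{\partial W}$ have the same restriction to each fiber. Patching them with a cut-off function of $r$ gives a $1$-form $\Theta$ on $\hat W$ which restricts to the Liouville form of each fiber and equals $e^r\theta|_{\partial W}$ for $r\ge0$. Call a vector horizontal if it is $d\Theta$-orthogonal to the fiber.

Pull back to a path, and let $X$ be the horizontal lift of $\partial_t$. For $r\ge0$, translation in $r$ only rescales $\Theta$, so it preserves $X$. Hence $dr(X)$ is bounded there, and the transport $\Pi_t:\hat W_0\to\hat W_t$ exists. For $r\ge0$ we also have $\Theta(X)=d\Theta(Z,X)=0$, so $\Theta(X)$ has compact support. Since $i_Xd\Theta$ vanishes on the fibers, Cartan's formula gives
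\[
\Pi_1^*\Theta-\Pi_0^*\Theta=d\int_0^1\Pi_t^*\bigl(\Theta(X)\bigr)\,dt .
\]
Thus $\Pi_1$ is an isomorphism. In a smooth homotopy of paths everything varies smoothly and the supports stay in a compact set. In the graded case $\Pi_t$ has a unique continuous lift starting from the identity, by homotopy lifting.
\end{proof}

\subsection{Potentials on the torus}\label{sec:potentials}
By a \emph{potential} we mean a smooth function $\psi(\rho)$ on $\RR^k$ which tends to $+\infty$ at infinity and has positive definite Hessian $h$. It defines the Liouville form $\theta_\psi=\nabla\psi\cdot d\eta$ on $T$, with K\"ahler metric $\sum h_{ij}(d\rho_id\rho_j+d\eta_id\eta_j)$. On any complex submanifold the Liouville field of $\theta_\psi$ is the gradient of the restriction of $\psi$. The potential and its Liouville form are \emph{toric} if $\psi$ is a quadratic form. We put $\bar\psi(C)=\max_{|\rho|\le C}\psi(\rho)$.

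\begin{lemma}\label{lem:convex}
Let $\rho\in\RR^k$ and $0\ne v\in\CC^k$ satisfy $|v\cdot\rho|\le C|v|$. If $\psi(\rho)>\bar\psi(C)$, then there is $\xi\in\CC^k$ with $v\cdot\xi=0$ and $\nabla\psi(\rho)\cdot\Re\xi>0$.
\end{lemma}
\begin{proof}
Take $\xi=\rho-(v\cdot\rho)\bar v/|v|^2$. Then $\Re\xi=\rho-\rho'$ with $|\rho'|\le C$, and by convexity $\nabla\psi(\rho)\cdot(\rho-\rho')\ge\psi(\rho)-\psi(\rho')>0$.
\end{proof}

\begin{corollary}\label{cor:critical}
Let $K$ and $C$ be as in Proposition \ref{prop:basic}, let $\alpha\in K$ and let $\psi$ be any potential. The critical values of $\psi|D_\alpha$ are at most $\bar\psi(C)$. For $R$ above all critical values, $D_\alpha\cap\{\psi\le R\}$ is a Liouville domain whose completion $\hat D_{\alpha,\psi}$ does not depend on $R$. If $\psi$ is toric then $\hat D_{\alpha,\psi}=D_\alpha$.
\end{corollary}
\begin{proof}
The first claim is Lemma \ref{lem:convex}. As $\psi$ is proper, every backward gradient trajectory in $D_\alpha$ enters $\{\psi\le R\}$, which gives the second. If $\psi$ is toric then the metric is constant and the gradient has length $O(|\rho|)$, so its flow on $D_\alpha$ is complete. This gives the third.
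\end{proof}

\subsection{Gradings on hypersurfaces}\label{sec:gradings}
The submanifolds $\{\eta=\mathrm{const}\}$ are Lagrangian for every potential. Their tangent spaces are base points in the Lagrangian Grassmannians, so they define a grading on $T$. Let $H\subset T$ be a symplectic submanifold of real codimension two, and let $n$ be a nowhere zero section of its symplectic normal bundle. Pulling back along $l\mapsto l\oplus\RR n$ gives a grading on $H$, and homotopic sections give isomorphic gradings. If $H$ is cut out transversally by a function $F$ with values in $\CC$, its \emph{natural grading} is the one for which $dF(n)=1$. This is the grading used in \cite{SVdB}. It is defined in families.

\section{The action of the fundamental group of the SKMS}\label{sec:action}
\begin{theorem}\label{th:action}
Let $\alpha\in B$. With the restriction of a toric Liouville form, $D_\alpha$ is a Liouville manifold. Give it the natural grading and the trivial background class. Then parallel transport defines an action of $\pi_1(\Kscr_A,\alpha)$ on the object $\WF(D_\alpha)$ of $\Ho_\ZZ(A_\infty)$, and this action depends on no choices.
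\end{theorem}
\begin{proof}
Let $\psi$ be the toric potential. There are three steps.
\begin{enumerate}
\item By Corollary \ref{cor:critical} and a partition of unity there is a smooth $R:B\to\RR$ such that $R(\beta)$ exceeds all critical values of $\psi|D_\beta$. Then
\[
\{(\beta,x)\in B\times T\mid f_\beta(x)=0,\ \psi\le R(\beta)\}
\]
is a graded family of Liouville domains with completion $(D_\beta)_{\beta\in B}$. By Lemma \ref{lem:connection} and Theorem \ref{th:functorial}, holonomy gives an action of $\pi_1(B,\alpha)$ on $\WF(D_\alpha)$.

\item Let $(\alpha_t)$ be a loop at $\alpha$, with transport $\Pi_t$. Let $\Pi'_t:D_\alpha\to D_{\alpha_t}$ be any family of graded isomorphisms starting from the identity. Then $\Pi_t^{-1}\Pi_t'$ is an isotopy, so $\Pi_1$ and $\Pi_1'$ act in the same way on $\WF(D_\alpha)$. Hence the action is independent of choices, and it is the action constructed in \cite{SVdB}.

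\item We descend to $\Kscr_A$ as in \cite{SVdB}. Every class in $\pi_1(T,1)$ is represented by a loop $(g_t)$ in $(S^1)^k$. Multiplication by $g_t^{-1}$ preserves $\theta_\psi$ and the grading of $T$, and it carries $f_\alpha$ to $f_{g_t\alpha}$. So it may serve as $\Pi_t'$ for the loop $(g_t\alpha)$. Then $\Pi_1'$ is the identity as a graded map, and we conclude by \eqref{eq:pi1}.\qedhere
\end{enumerate}
\end{proof}

\section{Star-shaped triangulations and the skeleton}
\subsection{Setting}\label{sec:setting}
From now on $0\in A$, $A'=A-\{0\}$ and $\dim P=k\ge1$. Let $\Tscr$ be a triangulation of $P$ with vertex set $A$. We assume that it is \emph{star-shaped}, so that $0$ is a vertex of every maximal simplex. We also assume that it is \emph{regular}. This means that there is $\nu:A\to\RR$ with $\nu(0)=0$ such that, with
\[
\ell_a(u)=a\cdot u-\nu(a),\qquad m(u)=\max_{a\in A}\ell_a(u)\ge0\qquad(u\in\RR^k),
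\]
the simplices of $\Tscr$ are exactly the sets $\{a\mid\ell_a(u)=m(u)\}$. The simplices not containing $0$ span a simplicial stacky fan $\Sigma$ with generators $A'$ and convex support $|\Sigma|$. We write $a\in\sigma$ if $a$ is a generator of the cone $\sigma$, and $\sigma^\circ$ for the relative interior of $\sigma$.

Let $S=(S^1)^k$. On $T^*S$ we use coordinates $(p,\eta)$, with Liouville form $p\cdot d\eta$ and Liouville field $Z=p\cdot\partial_p$. The Lagrangian of Fang, Liu, Treumann and Zaslow \cite{FLTZ} is
\[
\Lambda_\Sigma=\coprod_{\sigma\in\Sigma}\sigma^\circ\times\sigma^\perp,\qquad
\sigma^\perp=\{\eta\mid e^{ia\cdot\eta}=1\text{ for all }a\in\sigma\}.
\]
Its rays form a Legendrian $\Lambda_\Sigma^\infty$ in the cosphere bundle $T^{*,\infty}S$. By a \emph{Liouville hypersurface} we mean a Liouville domain $(W,p\cdot d\eta)$ of codimension two in $\{p\ne0\}$ whose projection to $T^{*,\infty}S$ is an embedding. We grade it as in \S\ref{sec:gradings}, with $n$ the normal component of $Z$.

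\begin{theorem}\label{th:skeleton}
For $\alpha\in B$, the graded Liouville manifold $D_\alpha$ of Theorem \ref{th:action} is isomorphic to the completion of a Liouville hypersurface whose skeleton projects onto $\Lambda_\Sigma^\infty$.
\end{theorem}

The proof is given at the end of \S\ref{sec:flow}. We first record a standard fact.

\begin{lemma}\label{lem:gap}
There is $\kappa>0$ such that for every $u$ some maximal cone $\sigma$ satisfies $\ell_b(u)\le m(u)-\kappa$ for all $b\in A'$ with $b\notin\sigma$.
\end{lemma}
\begin{proof}
Suppose that a nonempty $I\subset A$ is not a simplex. Its barycenter is a convex combination $\sum\lambda_bb$ of the vertices of a simplex $\tau$. The function $\sum\lambda_b\ell_b-|I|^{-1}\sum_{a\in I}\ell_a$ is then a constant $\kappa_I$. Evaluating it at a point where $\{a\mid\ell_a=m\}=\tau$ gives $\kappa_I>0$. So at every point some $a\in I$ has $\ell_a\le m-\kappa_I$. If $0<\kappa\le\kappa_I$ for all such $I$, then $\{a\mid\ell_a(u)>m(u)-\kappa\}$ is always a simplex. Take a maximal simplex containing it.
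\end{proof}

If $\Sigma$ is not complete, we extend it to a complete simplicial fan $\bar\Sigma$. To do so, choose an extra generator $a_\infty$ with $-a_\infty$ interior to $|\Sigma|$, and join it to the cones in the boundary of $|\Sigma|$. If $\Sigma$ is complete we put $\bar\Sigma=\Sigma$. Expanding $p\in\RR^k$ in the generators of a cone of $\bar\Sigma$ containing it gives
\[
p=\sum_ac_a(p)\,a .
\]
The functions $c_a\ge0$ are piecewise linear, hence Lipschitz, and $\{c_a>0\}$ is the open star of $a$.

\subsection{An explicit potential}
For $N\ge1$ put $q_a=e^{N\ell_a(u)}$ and
\[
\psi(u)=\frac1N\sum_{a\in A'}(q_a-\ell_a),\qquad p(u)=\nabla\psi(u)=\sum_{a\in A'}\Bigl(q_a-\frac1N\Bigr)a .
\]
Since $A'$ spans $\RR^k$, $\psi$ is a potential, with Hessian $h=N\sum q_a\,aa^{\mathrm t}$. The map $u\mapsto p(u)$ is an open embedding, and we use it to regard functions of $u$ as functions of $p$. For instance $Z\ell_a=a\cdot h^{-1}p$ and $Z\psi=p\cdot h^{-1}p$.

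\begin{lemma}\label{lem:potential}
The image of $p$ contains $|\Sigma|$. If $N$ is large enough, then for all $u$ and all $a\in A'$ with $\ell_a(u)=m(u)$ we have $c_a>1/2$ and $Z\ell_a>0$ at $u$.
\end{lemma}
\begin{proof}
If $p_0$ is a nonnegative combination of $A'$, then $\psi(u)-p_0\cdot u$ tends to $+\infty$ at infinity. At its minimum we have $p=p_0$.

Let $\ell_a(u)=m(u)$ and take $\sigma$ from Lemma \ref{lem:gap}. Then $a\in\sigma$, $q_a\ge1$, and $q_b\le e^{-N\kappa}q_a$ for $b\notin\sigma$. Hence, uniformly in $u$ as $N\to\infty$,
\begin{equation}\label{eq:p}
p=\sum_{b\in\sigma}q_bb+o(q_a).
\end{equation}
It follows that $c_a(p)=q_a+o(q_a)>1/2$.

The vector $y=Nq_ah^{-1}a$ satisfies $\sum_{b\in A'}q_b(b\cdot y)b=q_aa$, so it is bounded by Lemma \ref{lem:weights} below. The terms with $b\notin\sigma$ are therefore $o(q_a)$. As the generators of $\sigma$ form a basis, we get $q_b(b\cdot y)=\delta_{ab}q_a+o(q_a)$ for $b\in\sigma$. By \eqref{eq:p} this gives $Nq_aZ\ell_a=p\cdot y=q_a+o(q_a)>0$.
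\end{proof}

The proof relied on a known bound for weighted least squares, due to Dikin, Stewart and Todd (see \cite{Stewart}).

\begin{lemma}\label{lem:weights}
The solution $y$ of $\sum_{b\in A'}q_b(b\cdot y-\delta_{ab})b=0$ is bounded independently of the weights $q_b>0$.
\end{lemma}
\begin{proof}
The hyperplanes $\{y'\mid b\cdot y'=\delta_{ab}\}$ cut $\RR^k$ into finitely many relatively open cells. It suffices to show that the cell containing $y$ is bounded. If it contains a ray with direction $n$, then each $b\cdot n$ is zero or has the sign of $b\cdot y-\delta_{ab}$. Pairing the equation with $n$ gives $b\cdot n=0$ for all $b$, so $n=0$.
\end{proof}

We fix $N$ as in Lemma \ref{lem:potential}.

\subsection{Tailoring}\label{sec:tailoring}
Let $L\ge1$ be a second large parameter and put $u=\rho/L$. The coordinates $(p(u),\eta)$ make $T$ an open subset of $T^*S$, and $p\cdot d\eta$ is the Liouville form of the potential $\psi_L(\rho)=L\psi(\rho/L)$. Write $\omega=dp\wedge d\eta$. Put
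\[
z_0=-1,\qquad z_a=e^{-L\nu(a)}x^a\quad(a\in A'),\qquad f=\sum_{a\in A}z_a,\qquad v=\sum_{a\in A}z_aa .
\]
Thus $|z_a|=e^{L\ell_a}$. In the rest of this section $M$ stands for $\max_a|z_a|=e^{Lm}$.

There are constants $c,C'>0$ such that for all large $L$ we have on $T$
\begin{equation}\label{eq:uniform}
|f|+|v|\ge cM,\qquad |v\cdot u|\le m|f|+C'M .
\end{equation}
For the first inequality take $\sigma$ from Lemma \ref{lem:gap}. Up to an error $O(e^{-L\kappa}M)$, the vector $(f,v)$ is the sum of $z_a(1,a)$ over $a\in\sigma$ and $a=0$. These vectors $(1,a)$ form a basis, and one of the coefficients has modulus $M$. The second inequality follows as in Proposition \ref{prop:basic} from
\[
v\cdot u=mf+\sum_az_a\nu(a)+\frac1L\sum_az_a\log\frac{|z_a|}M .
\]
By Lemma \ref{lem:nondeg} we have $f=f_\beta$ for some $\beta\in B$. With $C=2(C'+1)/c$ we obtain from \eqref{eq:uniform}
\begin{equation}\label{eq:small}
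|f|\le cM/2\ \text{ and }\ m|f|\le M\quad\Longrightarrow\quad |v|\ge cM/2\ \text{ and }\ |v\cdot u|\le C|v| .
\end{equation}

We now make three choices, none of which depends on $L$.
\begin{enumerate}
\item[(a)] On $\{m=0\}$ the map $p$ is bounded. So by Lemma \ref{lem:potential} the set $\{u\mid m=0,\ p\in|\Sigma|\}$ is compact. Choose $R>\bar\psi(C)$ such that this set lies in the interior of $Q=\{u\mid\psi(u)\le R\}$.
\item[(b)] By Lemma \ref{lem:potential} and the compactness of $Q$, choose $\delta>0$ such that on $Q$, for every $a\in A'$,
\begin{equation}\label{eq:delta}
\ell_a\ge m-\delta\quad\Longrightarrow\quad c_a>1/2\ \text{ and }\ Z\ell_a>\delta .
\end{equation}
\item[(c)] For $a\in A'$ choose a smooth function $\chi_a(p)$ with values in $[0,1]$, equal to $0$ on $\{c_a\le1/8\}$ and to $1$ on $\{c_a\ge1/4\}$.
\end{enumerate}
For $s\in[0,1]$ put
\[
F_s=-1+\sum_{a\in A'}(1-s+s\chi_a)z_a,\qquad H_s=\{F_s=0,\ u\in Q\}.
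\]

\begin{proposition}\label{prop:tailoring}
For $L\gg0$, $(H_s)_s$ is a family of Liouville domains, cut out transversally by $F_s$, and $\hat H_0=\hat D_{\beta,\psi_L}$. The Liouville field $Z_s$ of $H_s$ satisfies
\begin{equation}\label{eq:mu}
i_{Z-Z_s}\omega=\Im(\mu\,dF_s)
\end{equation}
for a function $\mu:H_s\to\CC$ such that $|\mu|M$ is bounded independently of $L$.
\end{proposition}
\begin{proof}
We use the coordinates $w$. The K\"ahler form $L\omega=\sum h_{ij}\,d\rho_i\wedge d\eta_j$, its metric $g$ and the vector $Z/L=h^{-1}p\cdot\partial_\rho$ depend only on $u$.

By \eqref{eq:delta}, $\chi_a$ is locally equal to $1$ unless $|z_a|\le e^{-L\delta}M$. Hence over $Q$ both $F_s-f$ and $dF_s-df$ are $O(e^{-L\delta}M)$. In particular \eqref{eq:small} applies on $H_s$. So as $L\to\infty$ the pairs $(u,dF_s/M)$, taken at the points of all $H_s$, approach uniformly the fixed compact set of pairs $(u,v'\cdot dw)$ with
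\[
u\in Q,\qquad c/2\le|v'|\le\sum_a|a|,\qquad |v'\cdot u|\le C|v'| .
\]
For a pair in this set the linear form is surjective, and its kernel is complex, hence symplectic. The symplectic projection $V$ of $Z/L$ to the kernel is the $g$-orthogonal one, so $p\cdot\Re\xi=g(V,\xi)$ for $\xi$ in the kernel. If $u\in\partial Q$, then $V\ne0$ by Lemma \ref{lem:convex}, and so $p\cdot\Re V>0$.

Surjectivity, nondegeneracy of the kernel and the last inequality are open conditions. They therefore hold for $(u,dF_s/M)$ when $L\gg0$. For this pair $V=Z_s/L$ and $p\cdot\Re V=Z_s\psi$, so we have a family of Liouville domains. The covector $i_{Z-Z_s}\omega=i_{Z/L-V}(L\omega)$ vanishes on $\ker dF_s$, so it has the form \eqref{eq:mu} for a unique $\mu$. The number $\mu M$ is a continuous function of $(u,dF_s/M)$, hence bounded.

Finally, by \eqref{eq:small} and Lemma \ref{lem:convex}, $\psi(u)$ has no critical points on $D_\beta$ with $\psi(u)\ge R$. This identifies $\hat H_0$.
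\end{proof}

\subsection{The Liouville flow}\label{sec:flow}
Write $F=F_1$, $H=H_1$ and $Y=H\cap\Lambda_\Sigma$.

\begin{proposition}\label{prop:flow}
For $L\gg0$ we have $\Skel(H)=Y$. The projection $Y\to\Lambda_\Sigma^\infty$ is bijective, and $ZF$ is real and positive on $Y$.
\end{proposition}
\begin{proof}
A dot denotes the derivative along the Liouville field $Z_1$ of $H$. Equation \eqref{eq:mu} reads
\begin{equation}\label{eq:flow}
(p-\dot p)\cdot d\eta+\dot\eta\cdot dp=\Im(\mu\,dF).
\end{equation}

\smallskip\noindent(1) \emph{The flow preserves the cones.}
The $d\eta$-component of \eqref{eq:flow} is
\[
\dot p=p-\sum_{a\in A'}\Re(\mu\chi_az_a)\,a .
\]
Let $\sigma\in\bar\Sigma$. Near a point of $\sigma^\circ$ we have $\chi_a=0$ for $a\notin\sigma$, so $\dot p\equiv p$ modulo the span of $\sigma$. An orbit with $p\in\sigma^\circ$ at one time therefore has $p\in\sigma^\circ$ at all nearby times. Thus $\sigma$ is constant along each orbit, and
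\begin{equation}\label{eq:c}
\dot c_a=c_a-\Re(\mu\chi_az_a)\qquad(a\in\sigma),
\end{equation}
where the last term is absent for $a=a_\infty$.

\smallskip\noindent(2) \emph{Each ray of $\Lambda_\Sigma$ meets $H$ once.}
On $\Lambda_\Sigma$ we have $z_a>0$ whenever $\chi_a\ne0$. So there
\[
F=-1+\sum_{a\in A'}\chi_a|z_a|,\qquad ZF=\sum_{a\in A'}(L\chi_aZ\ell_a+Z\chi_a)|z_a| .
\]
If $m>0$, the largest monomial has $\chi_a=1$ and so $F>0$. Hence $m=0$ on $Y$, and by (a) $Y$ does not meet $\partial H$. At a point of $Y$, the terms with $\ell_a<-\delta$ contribute $O(e^{-L\delta})$ to $F$ and $O(Le^{-L\delta})$ to $ZF$. For the other terms \eqref{eq:delta} gives $\chi_a=1$, $Z\chi_a=0$ and $Z\ell_a>\delta$. Thus $ZF\ge L\delta-o(1)>0$ on $Y$.

A ray of $\Lambda_\Sigma$ lies in $T$ by Lemma \ref{lem:potential}, and $\psi$ increases along it. So it lies over $Q$ along a segment. At the initial point $p=0$ we have $F=-1$. At the endpoint $m>0$ by (a), so $F>0$. Since $ZF>0$ at every zero of $F$ on the segment, there is exactly one zero.

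\smallskip\noindent(3) \emph{$Y$ lies in the skeleton.}
By (2), $Y\cap\{p\in\sigma^\circ\}$ is a manifold of dimension $k-1$. The form $p\cdot d\eta$ vanishes on it, so it is Lagrangian in $H$ and $Z_1$ is tangent to it. It is closed in $H\cap\{p\in\sigma^\circ\}$, so by (1) an orbit which meets $Y$ lies in $Y$. As $Y$ is compact and misses $\partial H$, we get $Y\subset\Skel(H)$.

\smallskip\noindent(4) \emph{Orbits in the skeleton end up where $F$ is holomorphic.}
Where $c_a\le1/2$ we have $|\mu z_a|=O(e^{-L\delta})$, by \eqref{eq:delta} and the bound on $|\mu|M$. Also $\chi_a\le8c_a$. So for $L\gg0$ equation \eqref{eq:c} gives
\[
\dot c_a\ge c_a/2\qquad\text{whenever }0<c_a\le1/2 .
\]
We fix such an $L$ and consider an orbit which stays in $H$ for all positive time, with $p\in\sigma^\circ$. Since $p$ is bounded, \eqref{eq:c} shows that $a_\infty\notin\sigma$, that is, $\sigma\in\Sigma$. After a finite time the orbit stays in the compact set where $p\in\sigma$ and $c_a\ge1/2$ for all $a\in\sigma$. Near this set $F=-1+\sum_{a\in\sigma}z_a$ is holomorphic. So $Z_1$ is a gradient field there, and every limit point of the orbit is a zero of $Z_1$.

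\smallskip\noindent(5) \emph{Along such an orbit the arguments vanish.}
In the region just described, the $dp$-component of \eqref{eq:flow} is
\begin{equation}\label{eq:eta}
\dot\eta=Lh^{-1}\sum_{b\in\sigma}\Im(\mu z_b)\,b .
\end{equation}
At a zero of $Z_1$, \eqref{eq:c} and \eqref{eq:eta} give $\mu z_a=c_a$ for all $a\in\sigma$. Summing over $a$ gives $\mu>0$, and then $z_a>0$. Hence, as time tends to infinity along our orbit,
\[
\phi_a:=\arg z_a\to0,\qquad (\Re\mu)|z_a|-c_a\to0,\qquad\dot p\to0\qquad(a\in\sigma).
\]
The matrix $G=(L\,a\cdot h^{-1}b)_{a,b\in\sigma}$ is positive definite and depends only on $p$. By \eqref{eq:eta} we have $\dot\phi_a=\sum_bG_{ab}\Im(\mu z_b)$. So $E=\frac12\,\phi\cdot G^{-1}\phi$ satisfies
\[
\dot E=\Re\mu\sum_{a\in\sigma}\phi_a\Im z_a+\Im\mu\sum_{a\in\sigma}\phi_a\Re z_a+o(|\phi|^2).
\]
The second sum is $O(|\phi|^3)$, because $\phi_a\Re z_a=\Im z_a+O(|\phi|^3)$ and $\sum_{a\in\sigma}\Im z_a=0$. Therefore
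\[
\dot E=\sum_{a\in\sigma}c_a\phi_a^2+o(|\phi|^2),
\]
which is eventually nonnegative. But $E\ge0$ and $E\to0$, so eventually $E=0$. The orbit thus meets $Y$, and by (3) it lies in $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:skeleton}]
Fix $L\gg0$. There are graded isomorphisms
\[
D_\alpha\cong D_\beta\cong\hat D_{\beta,\psi_L}=\hat H_0\cong\hat H
\]
for the natural gradings, each given by Lemma \ref{lem:connection}. The first comes from a path in $B$. The second comes from the line segment joining the toric potential to $\psi_L$: by Corollary \ref{cor:critical} its sublevel sets at one sufficiently high level form a family of Liouville domains in $D_\beta$. The third comes from Proposition \ref{prop:tailoring}.

Since $ZF>0$ on $Y$, the field $Z$ is not tangent to $H$ there. So the projection $H\to T^{*,\infty}S$ is an immersion along $Y$. It is injective on the compact set $Y$, hence an embedding on a neighborhood of $Y$, on which we may assume that $\Re ZF>0$. As $Y=\Skel(H)$, the backward Liouville flow shrinks $H$ to a domain $W$ inside this neighborhood. Then $W$ is a Liouville hypersurface with skeleton $Y$ and completion $\hat H$. Finally $dF$ identifies the normal bundle of $W$ with $\CC$, and it sends the sections defining the two gradings to $1$ and $ZF$. These are homotopic through nowhere zero sections because $\Re ZF>0$.
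\end{proof}

\section{HMS for the toric boundary}\label{sec:mirror}
For a subanalytic isotropic $\Lambda\subset T^{*,\infty}S$, let $\mush_\Lambda(\Lambda)^c$ be the category of compact microlocal sheaves on $\Lambda$ with coefficients in $\CC$. We quote two results.

\begin{theorem}[{\cite[Theorem 1.4 and the comments after it]{GPS3}, as applied in \cite[\S2]{GS}}]\label{th:GPS}
Let $W$ be a Liouville hypersurface whose skeleton $\Lambda\subset T^{*,\infty}S$ is subanalytic and isotropic. Give it the grading and background class induced by the cotangent fibers. If $W$ admits homological cocores, then
\[
\Dscr(\WF(\hat W)_\CC)^{\mathrm{op}}\cong\mush_\Lambda(\Lambda)^c .
\]
Admitting homological cocores depends only on $\hat W$ up to deformation, and it holds for Weinstein manifolds.
\end{theorem}

\begin{remark}\label{rem:analytic}
In \cite{GPS3} the Liouville manifold is taken to be real analytic. The form above, in which only the skeleton is required to be subanalytic, is the one used in \cite{GS} and in \cite[Theorem 7.5]{SVdB}, where the hypersurface is likewise defined with smooth cut-off functions. We use it in the same way and do not reprove it. It plays no role in Theorems \ref{th:action} and \ref{th:skeleton}.
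\end{remark}

\begin{theorem}[{\cite[Theorem 7.4.1]{GS}}]\label{th:GS}
For $\Sigma$ as in \S\ref{sec:setting} there is an equivalence $\mush_{\Lambda_\Sigma^\infty}(\Lambda_\Sigma^\infty)^c\cong D^b(\coh(\partial X_\Sigma))$.
\end{theorem}

\begin{theorem}\label{th:mirror}
Let $A$ and $\Sigma$ be as in \S\ref{sec:setting}, and let $D_\alpha$ be as in Theorem \ref{th:action}. Then $\Dscr(\WF(D_\alpha)_\CC)\cong D^b(\coh(\partial X_\Sigma))$. Consequently $\pi_1(\Kscr_A,\alpha)$ acts on the object $D^b(\coh(\partial X_\Sigma))$ of $\Ho_\CC(A_\infty)$.
\end{theorem}
\begin{proof}
Let $W$ be the Liouville hypersurface of Theorem \ref{th:skeleton}. Its grading is the one induced by the cotangent fibers, and the induced background class vanishes because $TS$ is trivial. So $\WF(D_\alpha)\cong\WF(\hat W)$ by Theorem \ref{th:functorial}.

By construction $W$ is a deformation of a sublevel set of the toric potential on $D_\alpha$. This is a Stein domain, and it becomes Weinstein when the potential is perturbed to a Morse function. Theorems \ref{th:GPS} and \ref{th:GS} now give $\Dscr(\WF(D_\alpha)_\CC)^{\mathrm{op}}\cong D^b(\coh(\partial X_\Sigma))$. The right-hand side is equivalent to its opposite by Grothendieck duality. The last claim follows from Theorem \ref{th:action}.
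\end{proof}

\end{document}
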